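# Power-law pairing and long-range superfluid order in an imaginary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an imaginary magnetic field (IMF) changes the law by which fermion pairing vanishes at weak attraction. In the mean-field theory of a three-dimensional spin-orbit-coupled gas at positive chemical potential, an arbitrarily weak IMF replaces the BCS gap $e^{-c/k_F|a_s|}$ by $e^{-c'/\sqrt{k_F|a_s|}}$. A tuned IMF turns it into the power $(k_F|a_s|)^3$. For a flat-band lattice with a finite-range attraction $J$, we prove without approximation that the non-Hermitian thermal ensemble has off-diagonal long-range order up to a temperature of order $J^{1/3}$. In zero or any real magnetic field, the transition temperature is at most of order $J$. The enhancement is therefore unbounded at weak coupling.

## Introduction.

A weak attraction normally gives a weak superfluid. The BCS gap and transition temperature $T_c$ are exponentially small in the coupling, and spin-orbit coupling (SOC) improves only the constant in the exponent [1]. Flat bands do better, giving scales linear in the coupling [2]. For Hermitian lattice fermions this is a natural limit, since an on-site attraction $U$ cannot bind two particles by more than $U$.

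Zhou and Cui [3] found that an IMF, produced by spin-selective loss [4], strengthens pairing. Their weak-coupling formula again changes the constant in an exponent. Their many-body results are mean-field results at zero temperature, and a high $T_c$ was left as a suggestion. Later work treated molecules with dissipative SOC [5], the gap of the two-dimensional Rashba gas [6], and nonreciprocal lattices [7]. Without SOC, an IMF was found to raise the mean-field $T_c$ [8] and the Kosterlitz–Thouless temperature computed about the saddle point [9]. All these many-body results start from mean-field theory.

In this work we show that the exponential law itself fails when exceptional points reach the Fermi level. We derive a sharp bound on two-body binding and the weak-coupling laws of the two SOC gases of Ref. [3]. We then give what is, to our knowledge, the first proof that an IMF raises $T_c$ in a system with finite-range interactions. The resulting $T_c$ exceeds even the linear flat-band law.

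## Results and Discussion.

We consider ($\hbar=k_B=1$)

$$h_{\mathbf k}=\epsilon_{\mathbf k}+\mathbf b_{\mathbf k}\cdot\boldsymbol\sigma+i\Gamma\sigma_z , \tag{1}$$

where $\epsilon_{\mathbf k}$ is real and even, the SOC field $\mathbf b_{\mathbf k}$ is real and odd, and $\Gamma>0$. As in Refs. [3,6,9], quantum jumps are omitted and averages are biorthogonal.

We begin with two fermions of zero total momentum on a lattice with on-site attraction $U$. Let $\xi_{th}$ be the lowest real part of the single-particle spectrum. A bound state of energy $E$ has binding energy $\varepsilon=2\xi_{th}-\mathrm{Re}\,E>0$. For every dispersion and every SOC,

$$\varepsilon^3\le U(\varepsilon^2+4\Gamma^2). \tag{2}$$

At $\Gamma=0$ this is the Hermitian limit $\varepsilon\le U$. Equality is attained in a flat band of exceptional points, where $\epsilon_{\mathbf k}$ is constant, $\mathbf b_{\mathbf k}\perp\hat z$ and $|\mathbf b_{\mathbf k}|=\Gamma$. The simplest realization is a two-site dimer,

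$$h=\alpha\rho_y\sigma_x+i\Gamma\sigma_z \tag{3}$$

at $\Gamma=\alpha$. Here the Pauli matrix $\rho_y$ acts on the two sites, and $\rho_y=\pm1$ plays the role of $\pm\mathbf k$. At weak coupling $\varepsilon\simeq(4U\Gamma^2)^{1/3}\gg U$. Cube-root level splittings are familiar at exceptional points of interacting bosons [10]. Equation (2) shows that the cube root is the best possible law for pairing under Eq. (1).

We next turn to the three-dimensional gas, with $\epsilon_{\mathbf k}=k^2/2m$ and scattering length $a_s<0$, in the zero-temperature mean-field theory of Ref. [3]. The SOC is either Rashba, $\mathbf b=\alpha(k_x,k_y,0)$, or one-dimensional, $\mathbf b=\alpha(k_x,0,0)$. Fix the chemical potential $\mu=k_F^2/2m>0$ and the ratio $r=\Gamma/\alpha k_F$, and let $k_F|a_s|\to0$. For every $0<r<1$, the pairing amplitude obeys

$$\ln\frac{\mu}{\Delta}=\sqrt{\frac{\pi}{\gamma\,k_F|a_s|}}+O(1),\qquad 
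\gamma=\begin{cases}r^2/\sqrt{1-r^2}&\text{Rashba SOC},\\ r&\text{1D SOC}.\end{cases} \tag{4}$$

For Rashba SOC at $r=1$, the essential singularity disappears:

$$\frac{\Delta}{\mu}=\left[\frac{\mathrm B(\tfrac16,\tfrac13)^2}{4\pi}\,k_F|a_s|\right]^3(1+o(1))\approx(5.63\,k_F|a_s|)^3, \tag{5}$$

where $\mathrm B$ is Euler's beta function. Both gaps eventually exceed $\mu e^{-c/k_F|a_s|}$ for every $c>0$.

These laws have a simple origin. Near the exceptional surface $|\mathbf b|=\Gamma$, the two eigenvectors are almost parallel. This multiplies the singlet coupling by about $\Gamma^2/|\mathbf b^2-\Gamma^2|$. At the band bottom, where Ref. [3] evaluated it, the factor is finite. Its Fermi-surface average, however, diverges logarithmically when the two surfaces cross, and as a power when they touch. The first case resembles the squared logarithm at a van Hove singularity [11], with eigenvectors taking the place of the density of states.

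We now go beyond mean-field theory. Take a periodic cubic lattice of side $L=4,8,16,\dots$, with a fixed number $N\in\{2,4,8,\dots\}$ of dimers per cell and $M=NL^3$ dimers in all. Dimer $a$ lies in cell $\mathbf x_a$. It has the second-quantized Hamiltonian $H_a$ of Eq. (3) and the s-wave pair operator $P_a=\sum_{j=1,2}c_{aj\downarrow}c_{aj\uparrow}$. Let

$$H=\sum_aH_a-\frac J2\sum_{a,b}u_{ab}\{P_a^\dagger,P_b\},\qquad u_{ab}=\frac1N\prod_{\nu=1}^3\kappa(x_a^\nu-x_b^\nu), \tag{6}$$

with $J>0$, $\kappa(0)=\frac12$, $\kappa(\pm1)=\frac14$, and $\kappa=0$ otherwise. The interaction is Hermitian, attractive and of finite range, and $\sum_bu_{ab}=1$.

Averages are $\langle O\rangle=\mathrm{Tr}(e^{-\beta H}O)/Z$, with $\beta=1/T$ and the trace taken over all particle numbers. We will see that $Z>0$ and $\langle P_a^\dagger P_b\rangle\ge0$. Off-diagonal long-range order is measured by the mean correlation between the left and right halves of the lattice,

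$$\Phi=\liminf_{L\to\infty}\frac4{M^2}\sum_{a\in\mathcal L,\,b\in\mathcal R}\langle P_a^\dagger P_b\rangle .$$

**Theorem.** *Let $\Gamma=\alpha$, and define*

$$t=\frac{\pi^4T^3}{8\left(1-\frac1{8N}\right)J\alpha^2},\qquad I=\sum_{n\ge1}\left[\binom{2n}{n}4^{-n}\right]^3=0.3932\ldots$$

*For $0<t\le1$,*

$$\Phi\ge\frac TJ\left[\frac{1-t^2e^{2-2t}}4-\frac IN\right]. \tag{7}$$

*Conversely, there is a numerical constant $c>0$ such that $\langle P_a^\dagger P_b\rangle$ decays exponentially whenever $J(1+\alpha/T)^2<cT$. If $i\Gamma$ is replaced by any real field, including zero, it decays exponentially whenever $J<cT$.*

For $T\le\frac14(J\alpha^2)^{1/3}$ we have $t\le\pi^4/480$, so $t^2e^{2-2t}<0.203$. The bracket in Eq. (7) is then positive for every allowed $N$. Let $T_c$ be the supremum of the temperatures with $\Phi>0$. For $J\le\alpha$ we obtain, with a numerical constant $C$,

$$\tfrac14(J\alpha^2)^{1/3}\le T_c^{\rm IMF}\le C(J\alpha^2)^{1/3},\qquad T_c^{\rm real}\le CJ . \tag{8}$$

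The IMF thus raises $T_c$ by a factor at least of order $(\alpha/J)^{2/3}$. For large $N$, Eq. (7) gives order up to $t\to1$. At weak coupling this is 99.5% of the mean-field temperature $(J\alpha^2/12)^{1/3}$.

This mechanism differs from that of Refs. [8,9], where imaginary single-particle energies shift the Matsubara frequencies. Here all single-particle energies are zero, and the effect comes from the coalescence of eigenvectors.

The results have two limitations. First, the theorem concerns model (6), in which single fermions stay within dimers and coherence spreads by pair transfer. For the contact-interacting gas, our results are mean-field ones. Second, $T$ is the temperature of the biorthogonal ensemble, as in Ref. [9]. We do not show that a lossy gas relaxes to this ensemble.

To conclude, exceptional points at the Fermi level replace exponentially weak pairing by stretched-exponential and power laws. The optimal two-body law, a cube root of the attraction, also sets the transition temperature of an infinite system with all fluctuations included.

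## Method.

**Two-body bound.** Write the pair wave function as a spin matrix $\psi_{\mathbf k}\,i\sigma_y$. Since $\sigma_yh_{-\mathbf k}^T\sigma_y=h_{\mathbf k}^\dagger$, the free Hamiltonian acts as $\psi\mapsto h_{\mathbf k}\psi+\psi h_{\mathbf k}^\dagger$. The singlet is $\psi=1/\sqrt2$. The bound-state equation is therefore

$$\frac1U=\int_0^\infty d\tau\,e^{E\tau}\;\overline{\tfrac12\mathrm{tr}\big(e^{-\tau h_{\mathbf k}}e^{-\tau h^\dagger_{\mathbf k}}\big)},$$

where the bar is the momentum average.

Bring $h_{\mathbf k}$ to triangular form by a unitary. Its anti-Hermitian part has norm $\Gamma$, so the off-diagonal entry has modulus at most $2\Gamma$. The diagonal entries of $e^{-\tau h_{\mathbf k}}$ are then bounded by $e^{-\tau\xi_{th}}$, and its off-diagonal entry by $2\Gamma\tau e^{-\tau\xi_{th}}$. Hence

$$\frac1U\le\int_0^\infty e^{-\varepsilon\tau}(1+2\Gamma^2\tau^2)\,d\tau=\frac1\varepsilon+\frac{4\Gamma^2}{\varepsilon^3},$$

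which is Eq. (2). For an exceptional flat band and real $E$, every step is an equality.

**Gap equation.** Put $\xi=\epsilon_{\mathbf k}-\mu$ and $A=h_{\mathbf k}-\mu-i\omega$. The Bogoliubov matrix minus $i\omega$ is $\begin{pmatrix}A&\Delta\\ \Delta&-A^\dagger\end{pmatrix}$, a structure known from the Hermitization of random matrices [12]. Its determinant is

$$D=\det(A^\dagger A+\Delta^2)=(\mathbf b^2-\Gamma^2+\omega^2+\Delta^2-\xi^2)^2+q^2, \tag{9}$$

$$q=2\sqrt{\xi^2\omega^2+(\Gamma^2+\xi^2)\Delta^2}.$$

Also $D=\prod_\pm(\omega^2+E_\pm^2)$, where $E_\pm$ are the quasiparticle energies with positive real part. The thermodynamic potential of Ref. [3] is

$$\Omega=\tfrac12\sum_{\mathbf k}(2\xi-E_+-E_-)-\frac{V\Delta^2}{g},\qquad \frac1g=\frac m{4\pi a_s}-\frac1V\sum_{\mathbf k}\frac1{2\epsilon_{\mathbf k}}.$$

It is stationary when

$$\frac{\pi}{2k_F|a_s|}=F(\Delta)\equiv\frac{2\pi^2}{mk_F}\int\!\frac{d^3k}{(2\pi)^3}\left[\int\!\frac{d\omega}{2\pi}\,\frac12\frac{\partial\ln D}{\partial\Delta^2}-\frac1{2\epsilon_{\mathbf k}}\right]. \tag{10}$$

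Since $\partial\ln D/\partial\Delta^2=\mathrm{tr}(A^\dagger A+\Delta^2)^{-1}$, the function $F$ is strictly decreasing. The solution is thus unique and minimizes $\Omega$. It remains to find how $F$ diverges as $\ell=\ln(\mu/\Delta)\to\infty$.

Let $v=\alpha^2k_z^2$ for Rashba SOC and $v=\alpha^2k_x^2$ for 1D SOC. Its range is $0\le v\le v_m=\alpha^2k_F^2+E_0\xi$, with $E_0=2m\alpha^2$. The momentum measure in Eq. (10), including the prefactor, becomes $d\xi\,dv/(2\alpha k_F\sqrt v)$, and

$$\frac12\frac{\partial\ln D}{\partial\Delta^2}=\frac{2(\Gamma^2+\xi^2)\pm(p-v)}{(v-p)^2+q^2},\qquad 
p=\begin{cases}v_m-\Gamma^2+\omega^2+\Delta^2-\xi^2&\text{Rashba }(+),\\ \Gamma^2+\xi^2-\omega^2-\Delta^2&\text{1D }(-).\end{cases}$$

We use the integral

$$\int_0^\infty\frac{dv}{\sqrt v\,[(v-p)^2+q^2]}=\frac\pi q\,\mathrm{Re}\,(p+iq)^{-1/2}\le\frac{\pi}{q\sqrt{|p|}}. \tag{11}$$

Fix a small square $Q=\{|\xi|,|\omega|\le\eta\}$. The following contributions are at most $O(\ell)$.

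- Outside a large disk in the $(\xi,\omega)$ plane, the integrand is $(\xi^2+\omega^2)^{-1}+O(|\xi-i\omega|^{-3})$. With the counterterm it gives $O(1)$.
- Inside the disk, the $v$ integral of the term $\pm(p-v)$ is $O(|p|^{-1/2}\ln(2+|p|/q))$. Here $q\ge2\Gamma\Delta$, and $|p|^{-1/2}$ is integrable uniformly in $\Delta$. This term gives $O(\ell)$.
- For the remaining term outside $Q$, the quantity $q$ is small only near an axis. At distance $\delta$ from the axis, $q\ge\text{const}\sqrt{\delta^2+\Delta^2}$. Along the axes $p$ has at most simple zeros, so Eq. (11) gives $O(\ell)$.
- Inside $Q$, the difference $v_m-p$ is bounded below by a positive constant. Extending the $v$ integral to infinity costs $O(1)$.

Therefore

$$F=\frac1{2\alpha k_F}\int_Qd\xi\,d\omega\,\frac{\Gamma^2+\xi^2}{q}\,\mathrm{Re}\,(p+iq)^{-1/2}+O(\ell). \tag{12}$$

For $r<1$, the value $p_0$ of $p$ at $\xi=\omega=\Delta=0$ is positive. The integrand equals

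$$\frac{\Gamma^2p_0^{-1/2}+O(|\xi|+|\omega|+\Delta)}{2\sqrt{\xi^2\omega^2+\Gamma^2\Delta^2}}.$$

The error term integrates to $O(\ell)$, while

$$\int_Q\frac{d\xi\,d\omega}{2\sqrt{\xi^2\omega^2+\Gamma^2\Delta^2}}=2\int_0^\eta\frac{d\xi}\xi\,\mathrm{arsinh}\frac{\eta\xi}{\Gamma\Delta}=\ell^2+O(\ell).$$

Thus $F=\frac12\gamma\ell^2+O(\ell)$ with $\gamma=\Gamma^2/(\alpha k_F\sqrt{p_0})$, which gives Eq. (4).

For Rashba SOC at $r=1$, set $\Lambda=\Gamma(\Delta/\mu)^{1/3}$ and change variables by $E_0\xi-\xi^2=\Lambda^2x$ and $\omega=\Lambda y$. As $\Delta\to0$,

$$p/\Lambda^2\to x+y^2,\qquad q/\Lambda^2\to0,\qquad q/(2\Gamma\Delta)\to\sqrt{1+x^2y^2}.$$

The rescaled integrand is bounded by a constant times $(1+x^2y^2)^{-1/2}|x+y^2|^{-1/2}$. The substitution $z=x|y|$, $|y|=|z|^{1/3}s$ shows that this function is integrable. Dominated convergence and the same substitution give

$$\begin{aligned}4\left(\frac\Delta\mu\right)^{1/3}F&\to\int_{x+y^2>0}\frac{dx\,dy}{\sqrt{(1+x^2y^2)(x+y^2)}}\\
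&=2\int_0^\infty\frac{z^{-1/3}dz}{\sqrt{1+z^2}}\left[\int_0^\infty\frac{ds}{\sqrt{s(s^3+1)}}+\int_1^\infty\frac{ds}{\sqrt{s(s^3-1)}}\right].\end{aligned}$$

With $\mathrm B=\mathrm B(\frac16,\frac13)$, the three integrals are $\mathrm B/2$, $\mathrm B/3$ and $\mathrm B/6$. The limit is $\mathrm B^2/2$, and Eq. (5) follows.

**Proof of the theorem.** We use reflection positivity and infrared bounds [13], which Koma applied to Hermitian pair-hopping fermions [14]. Hermitian proofs also rely on the variational principle and the Falk–Bruch inequality. Neither is available here, and Steps 3 and 4 replace them. Write $P_a=X_a-iY_a$ with $X_a,Y_a$ Hermitian, so that the interaction is $-J\sum u_{ab}(X_aX_b+Y_aY_b)$.

*Step 1: positive weights.* On one dimer, let $c_{\pm\sigma}=(c_{1\sigma}\mp ic_{2\sigma})/\sqrt2$, $f=(c_{+\uparrow},c_{+\downarrow})$ and $d=(c_{-\downarrow},-c_{-\uparrow})$. Then

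$$H_a=f^\dagger\mathsf hf+d^\dagger\mathsf h^*d,\qquad P_a=d_1f_1+d_2f_2,\qquad \mathsf h=\alpha(\sigma_x+i\sigma_z).$$

Since $\mathsf h^2=0$, we have $\mathrm{tr}\,e^{-\beta H_a}=16$.

Expand $Z$ in powers of $J$ on the imaginary-time circle. The series converges absolutely at finite $L$. A vertex has weight $Ju_{ab}$ and two *ends*, $P_a^\dagger$ and $P_b$, at the same time. For $a=b$, each order of the ends has half the weight. The trace factorizes into one factor $w$ per dimer.

Represent $f_s=\psi_s\otimes1$ and $d_s=(-1)^{\hat n}\otimes\psi_s$, with real fermion matrices $\psi_s$ and number operator $\hat n$. The parity signs cancel in a trace, because each step $n\to n+1$ is undone by a step carrying the same sign. The two tensor factors are then complex conjugates, so a dimer with $j$ ends has

$$w=\sum_{s_1,\dots,s_j}\left|\mathrm{tr}\big[e^{-\beta\psi^\dagger\mathsf h\psi}\,\psi^\#_{s_j}(\tau_j)\cdots\psi^\#_{s_1}(\tau_1)\big]\right|^2\ge0, \tag{13}$$

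where $\psi^\#$ is $\psi$ or $\psi^\dagger$. This is Lieb's spin-reflection positivity [15]. Vertex configurations thus form a probability distribution, and all correlations of $P$ and $P^\dagger$ are nonnegative.

The operator $\psi(\tau)=(1-\tau\mathsf h)\psi$ is affine in $\tau$, and so is $\psi^\dagger(\tau)$. Suppose one end moves over the arc $\mathcal A$ between its two neighboring ends on the dimer. By Eq. (13), $w$ is a nonnegative convex quadratic in its time, and so is largest at an endpoint. Every quadratic satisfies $\int_0^1w=\frac14w(0)+\frac34w(\frac23)$. Consequently,

$$\int_{\mathcal A}w\,d\tau\ge\frac{|\mathcal A|}4\max_{\mathcal A}w . \tag{14}$$

*Step 2: reflections.* The antiunitary map $f\to\sigma_zf^\dagger$, $d\to-\sigma_zd^\dagger$ fixes $H_a$ and exchanges $P_a$ with $P_a^\dagger$. It therefore fixes $X_a$ and $Y_a$, and traces of products of $H_a,X_a,Y_a$ are real.

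Label the dimers in a cell by binary strings. A reflection $\theta$ is either a mirror between lattice planes or the flip of one binary digit. It exchanges two halves of the system. On one half, the matrix $u_{a,\theta b}$ is positive semidefinite, because $\kappa$ has Fourier transform $\cos^2(k/2)\ge0$. The coupling between the halves in $-\beta H$ thus has the form $\sum_iC_i\otimes C_i$, with each $C_i$ a real combination of the $X_a$ or of the $Y_a$.

For real polynomials $G,G',C_i,C_i'$ in the operators of one half, define

$$\mathcal Z(G,C;G',C')=\mathrm{Tr}\exp\Big(G\otimes1+1\otimes G'+\sum_iC_i\otimes C_i'\Big).$$

Expand in the last term. Each contribution is a product of two real traces, one from each half, with a positive coefficient. The Cauchy–Schwarz inequality gives

$$\mathcal Z(G,C;G',C')^2\le\mathcal Z(G,C;G,C)\,\mathcal Z(G',C';G',C'). \tag{15}$$

For identical halves every contribution is a square, so

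$$\mathcal Z(G,C;G,C)\ge(\mathrm{Tr}\,e^G)^2 . \tag{16}$$

Neither inequality requires $G$ to be Hermitian.

*Step 3: few dimers are free of vertices.* For $\phi\ge0$ and a box $S$ obtained by repeatedly halving the system, define

$$H_S=\sum_{a\in S}H_a-J\!\sum_{a,b\in S}\!u_{ab}(X_aX_b+Y_aY_b)-J\!\!\sum_{a\in S,\,b\notin S}\!\!u_{ab}(2\phi X_a-\phi^2).$$

If $S=S'\cup\theta S'$, then

$$H_S=H_{S'}+H_{\theta S'}-2J\!\!\sum_{a\in S',\,b\in\theta S'}\!\!u_{ab}\big[(X_a-\phi)(X_b-\phi)+Y_aY_b\big].$$

Equation (16) gives $\mathrm{Tr}\,e^{-\beta H_S}\ge(\mathrm{Tr}\,e^{-\beta H_{S'}})^2$. Iterate down to one dimer. By Eq. (13), dropping its self-interaction can only lower the trace. With $J'=J(1-\frac1{8N})$ and $\Delta=J'\phi$, we obtain

$$\frac{Z^{1/M}}{16}\ge\frac{e^{-\beta\Delta^2/J'}}{16}\,\mathrm{tr}\,e^{-\beta(H_a-2\Delta X_a)}
=e^{-\beta\Delta^2/J'}\prod_{n\in\mathbb Z}\left[\Big(1+\frac{\Delta^2}{\omega_n^2}\Big)^2+\frac{4\alpha^2\Delta^2}{\omega_n^4}\right].$$

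Here $\omega_n=(2n+1)\pi T$, and the product is the free-fermion determinant (9) at $\xi=0$ and $|\mathbf b|=\Gamma=\alpha$.

Every factor is at least one. Keep the two with $|\omega_n|=\pi T$ and put $y=4\alpha^2\Delta^2/(\pi T)^4$. The right side is then at least $(1+y)^2e^{-2ty}$. Choosing $1+y=1/t$ gives $16/Z^{1/M}\le t^2e^{2-2t}$.

Let $W(S)$ be the probability that no end lies in $S$. Then $ZW(S)$ is the partition function with $P_a$ set to zero on $S$. For $S$ within one half, Eq. (15) gives $W(S)^2\le W(S\cup\theta S)$. Doubling from one dimer to the whole system yields $W(\{a\})^M\le16^M/Z$. Hence

$$W\equiv W(\{a\})\le t^2e^{2-2t}. \tag{17}$$

*Step 4: lower bound on the susceptibility.* Define the real symmetric matrix

$$\chi_{ab}=2\int_0^\beta\langle X_a(\tau)X_b\rangle\,d\tau=\frac12\int_0^\beta\langle P_a(\tau)P_b^\dagger+P_a^\dagger(\tau)P_b\rangle\,d\tau .$$

For fixed $a$, with $\mathcal T$ denoting time ordering,

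$$2\beta J\sum_bu_{ab}\chi_{ab}=\sum_bJu_{ab}\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,\big\langle\mathcal T[P_a(\tau)P_b^\dagger(\tau')+P_a^\dagger(\tau)P_b(\tau')]\big\rangle .$$

The right side is a sum over vertex configurations with one marked end on $a$. The marked end has been moved from the time $\tau'$ of its vertex to a free time $\tau$.

All terms are nonnegative, so we may restrict $\tau$ to the arc $\mathcal A$ of the marked end. By Eq. (14), this gives at least $|\mathcal A|/4$ times the weight of the unmoved configuration. A dimer with nonzero weight has either no ends or at least two. In the second case, the arcs of its ends have total length $2\beta$. The right side is therefore at least $\frac\beta2(1-W)$, and

$$J\sum_bu_{ab}\chi_{ab}\ge\frac{1-W}4. \tag{18}$$

*Step 5: infrared bound.* Write

$$-\sum_{a,b} u_{ab}X_aX_b=\frac12\sum_{a,b} u_{ab}(X_a-X_b)^2-\sum_a X_a^2,$$

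and replace $X_a$ by $X_a-\varphi_a$ in the first sum on the right, with $\varphi$ real. This changes $H$ into

$$H(\varphi)=H-2J\,X\cdot(1-u)\varphi+J\,\varphi\cdot(1-u)\varphi .$$

Its partition function $Z(\varphi)$ is real and invariant under constant shifts of $\varphi$. It tends to zero as $\varphi\cdot(1-u)\varphi\to\infty$, so $|Z(\varphi)|$ attains its maximum.

Call two dimers neighbors if they differ only by one lattice step or only by one binary digit. Choose a maximizer with the fewest neighbor pairs having $\varphi_a\ne\varphi_b$. If such a pair exists, take the reflection that exchanges it. By Eq. (15), the two fields obtained by mirroring either half are also maximizers. One of them has fewer unequal pairs, a contradiction. Hence $Z(\varphi)\le Z$.

Expanding to second order in $\varphi$ gives

$$J\chi\le(1-u)^{-1}\quad\text{on vectors with zero sum}. \tag{19}$$

Both $u$ and $\chi$ are invariant under translations and digit flips, so they share Fourier eigenvectors. The eigenvalue of $u$ is $\hat u(\mathbf k)=\prod_\nu\cos^2(k_\nu/2)$ on modes uniform within a cell, and zero on the others. Let $\chi_0$ be the eigenvalue of $\chi$ on the constant vector. Equations (18) and (19) give

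$$\frac{1-W}4\le\frac JM\,\mathrm{tr}(u\chi)\le\frac{J\chi_0}M+\frac1M\sum_{\mathbf k\ne0}\frac{\hat u}{1-\hat u}. \tag{20}$$

As $L\to\infty$, the last term tends to $I/N$, as one sees by expanding its limiting integral in powers of $\hat u$. The number $1+I$ is Watson's body-centered cubic integral [16].

*Step 6: equal-time order.* Let $X_{\mathcal L}$ and $X_{\mathcal R}$ be the sums of $X_a$ over the two halves of the lattice. The expansion of Step 2 writes $\langle\mathcal TX_{\mathcal L}(\tau)X_{\mathcal R}(\tau')\rangle$ as a real Gram kernel in $\tau,\tau'$. Its diagonal is the constant $\langle X_{\mathcal L}X_{\mathcal R}\rangle$, which therefore bounds it.

Set $e_a=1$ on $\mathcal L$ and $e_a=-1$ on $\mathcal R$. Number conservation and mirror symmetry give

$$\sum_{a\in\mathcal L,\,b\in\mathcal R}\langle P_a^\dagger P_b\rangle=2\langle X_{\mathcal L}X_{\mathcal R}\rangle\ge T\!\!\sum_{a\in\mathcal L,\,b\in\mathcal R}\!\!\chi_{ab}=\frac T4\,(M\chi_0-e\cdot\chi e).$$

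By Eq. (19), $e\cdot\chi e\le M/[J\sin^2(\pi/L)]=o(M^2)$. Thus $\Phi\ge\liminf T\chi_0/M$, and Eqs. (17) and (20) prove Eq. (7).

*Step 7: high temperatures.* A dimer with $j\ge1$ ends satisfies $|w|\le K^j\,\mathrm{tr}\,e^{-\beta H_a}$ for a suitable $K$. For a real field, Hölder's inequality gives $K=2$.

For the IMF, put $s=1+\beta\alpha$. Choose a matrix $R$ with singular values $s^{\pm1/2}$ such that $R\mathsf hR^{-1}=\mathsf h/s$, and apply $R$ to $f$ and $R^*$ to $d$. After this similarity transformation, $\|\beta H_a\|\le4$ and both pair operators have norm at most $2s$. Hence $K=2e^4(1+\beta\alpha)$ suffices.

Group the vertices into connected sets of bonds. Relative to free dimers, such a set has activity

$$|\zeta|\le\prod_{\{a,b\}}\big(e^{2\beta JK^2u_{ab}}-1\big).$$

A connected set of $n$ bonds covers at most $n+1$ dimers and can be unfolded into one of at most $4^n$ rooted plane trees. The sets of $n$ bonds through a given dimer therefore have total activity at most $(4\delta)^n$, where $\delta=e^{2\beta JK^2}-1$.

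For $\delta$ below a numerical constant, the Kotecký–Preiss condition $\sum_{S\ni a}|\zeta(S)|e^{|S|}\le1$ holds, with $|S|$ the number of dimers covered. Removing the dimers of $S$ then changes the normalized partition function by at most a factor $e^{|S|}$ [17]. By number conservation, $\langle P_a^\dagger P_b\rangle$ receives contributions only when one set joins $a$ to $b$. Thus

$$|\langle P_a^\dagger P_b\rangle|\le K^2\sum_{n\ge\|\mathbf x_a-\mathbf x_b\|_\infty}(4\delta)^ne^{n+1}.$$

This decays exponentially when $\beta JK^2$ is small enough, which proves the two remaining statements. ∎
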